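\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BL}{\mathbb{L}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\bB}{\mathcal{B}}
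\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title[Derived Normal Crossings Resolutions]{Derived Normal Crossings Resolutions and the Singularities of Good Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in derived algebraic geometry, every singularity in characteristic zero can be resolved to normal crossings without loss of coherent cohomology. More precisely, every quasi-projective scheme $Y$, possibly non-reduced or derived with bounded structure sheaf, receives a projective morphism $\pi\colon X\to Y$ with $R\pi_*\oO_X\simeq\oO_Y$, where $X$ is locally the product of a reduced normal crossings variety and the spectrum of an exterior algebra. With $X$ classical, this is possible only for Du Bois singularities. As an application, we resolve derived good moduli spaces. We also show that good moduli spaces of finitely presented stacks have arbitrary nilpotent and bounded derived structure, while those of quasi-smooth stacks do not.
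\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Some brief history}
Resolution of singularities \cite{Hir} replaces a variety by a smooth one, but it usually changes the cohomology of the structure sheaf. Call a morphism $\pi\colon X\to Y$ \emph{acyclic} if $\oO_Y\to R\pi_*\oO_X$ is an equivalence. A complex variety receives an acyclic projective morphism from a smooth variety exactly when it has rational singularities \cite{Kov00}. It receives one from a simple normal crossings variety exactly when it has Du Bois singularities \cite{Kov99,Sch}. For worse singularities, Kuznetsov--Lunts \cite{KL} restore the lost cohomology by allowing the resolution to be a category rather than a space.

Derived geometry suggests a different remedy. By Kontsevich's hidden smoothness principle \cite{Kon}, a singular moduli space should be the truncation of a derived space with perfect cotangent complex, ideally a quasi-smooth one. Such an enhancement, however, has a different structure sheaf, and it contains the given space rather than mapping to it. Desingularization theorems for quasi-smooth derived schemes were proved by Annala \cite{Ann} and Zhao \cite{Zha}. They control bordism classes and virtual classes, but they do not preserve the structure sheaf.

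The issue is pressing for good moduli spaces. Ahlqvist--Hekking--Pernice--Savvas \cite{AHPS} extended Alper's theory \cite{Alp} to derived Artin stacks. Building on \cite{HRS}, they obtained a partial desingularization, which removes positive-dimensional stabilizers but leaves the other singularities in place. They also raised the problem of finding derived good moduli spaces with good properties, such as quasi-smoothness. Good moduli spaces of smooth stacks have rational singularities \cite{Bou}, and hence acyclic resolutions. It is natural to ask what replaces this fact for derived stacks, and how much of the hidden smoothness of a stack reaches its moduli space.
\smallskip

This paper addresses both questions. The answer to the first turns out to apply to all singularities.

\subsection*{Statement of results}
We work over a field $k$ of characteristic $0$. A derived scheme $Y$ is \emph{quasi-projective} if it has a closed immersion into an open subscheme of a projective space. It is \emph{bounded} if $\bigoplus_i\pi_i\oO_Y$ is coherent. Classical quasi-projective schemes, reduced or not, have both properties. Let $\Lambda_c$ be the exterior algebra on $c$ generators of homological degree $1$, with zero differential.

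\begin{definition*}
A derived scheme $X$ has \emph{normal crossings} if $X_\cl$ is a reduced simple normal crossings divisor in a smooth variety and $X$ is Zariski locally equivalent to $X_\cl\times\Spec\Lambda_c$ for some $c$.
\end{definition*}

Such a scheme is quasi-smooth, and its derived structure is locally constant. Our main result is the following.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $Y$ be a bounded quasi-projective derived scheme. Then there is a projective morphism $\pi\colon X\to Y$ such that $X$ has normal crossings and $\oO_Y\simeq R\pi_*\oO_X$. If $Y_\red$ is smooth, then $X_\cl$ can be taken to be smooth.
\end{theorem*}

Thus the nilpotents, the higher homotopy and the non-Du Bois singularities of $Y$ can all be encoded in the way that standard local models are glued together. In the simplest example, $Y$ is the spectrum of the dual numbers and $X$ is $\PP^1$ with structure sheaf $\oO\oplus\oO(-2)[1]$. In general, $\pi$ cannot be birational and $X_\cl$ cannot be smooth (Example~\ref{ex:sharp}).

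The theorem applies to the derived good moduli space of any quasi-smooth stack arising from Geometric Invariant Theory (Corollary~\ref{cor:gms}).

Acyclicity is one of the two conditions defining a good moduli space, the other being universal $t$-exactness of the pushforward. So we may ask whether an arbitrary $Y$ is even the good moduli space of a well-behaved stack. Here finite presentation and quasi-smoothness behave differently.

\begin{theorem*}[Theorems~\ref{thm:fp} and \ref{thm:nogo}]
(i) Every bounded quasi-projective derived scheme with smooth reduction is the good moduli space of a homotopically finitely presented stack with diagonalizable stabilizers.

(ii) There is a local Artinian $\CC$-algebra whose spectrum is not the derived good moduli space of any quasi-smooth stack with affine diagonal.
\end{theorem*}

Part (ii) reflects a constraint that quasi-smoothness does impose: finite classical schemes which are derived good moduli spaces of quasi-smooth stacks lie in countably many unirational families. We combine this with a theorem of Farkas--Pandharipande--Sammartano \cite{FPS}.

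The key step towards the main theorem is Theorem~\ref{thm:graded}. It says that, up to any given degree, every connected graded algebra with perfect components is the derived section ring of a line bundle on a locally constant thickening of a tower of projective bundles. Its linear ancestor is the theorem of Eisenbud--Schreyer \cite{ES} that every finite free complex is, up to shift, the direct image of a vector bundle on projective space. Computing a ring from the cohomology of exterior powers of a bundle goes back to Kempf \cite{Kem}, and Sam--Snowden \cite{SS} have related this method to supervarieties.

\subsection*{Future directions}
We use Hironaka's theorem and a smooth ambient scheme. We therefore leave open the cases of positive characteristic and of arbitrary algebraic spaces. We do not know whether every variety has an acyclic \emph{birational} model which is merely quasi-smooth. Finally, Section~\ref{sec:3} gives a necessary condition for being the good moduli space of a quasi-smooth stack, but not a characterization.

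\subsection*{Layout of the paper}
In \S\ref{sec:1}, we realize graded algebras as section rings. In \S\ref{sec:2}, we prove the main theorem. \S\ref{sec:3} contains examples and the results on good moduli spaces.

\subsection*{Notation and conventions}
From now on, schemes, stacks, fiber products and functors are derived, and $\Gamma$ denotes derived global sections. Indexing is homological. Stacks are of finite type with affine diagonal. Pullbacks of sheaves are often left implicit, and $\PP(E)$ classifies rank one quotients of $E$. Acyclic projective morphisms are stable under composition and base-change.

An \emph{algebra} on $M$ is a commutative algebra in $\QCoh(M)$, not necessarily connective. It is \emph{perfect} if its underlying module is. Graded algebras are $\mathbb{N}$-graded. We write $S_{\le m}$ for the quotient of a graded algebra $S$ by its components of degree $>m$. This is a symmetric monoidal localization. Hence, if $R=R_{\le m}$, a morphism $S\to S'$ which is invertible in degrees $\le m$ induces an equivalence on spaces of maps to $R$.

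Given a map $K\to S_j$ with $j\ge1$, we put $S[K]=S\otimes_{\Sym K}\oO_M$, with $K$ in degree $j$. A map from $S[K]$ to a graded $S$-algebra $S'$ is the same as a nullhomotopy of $K\to S'_j$. The algebra $S[K]$ has an increasing filtration with associated graded $S\otimes\Sym(K[1])$. In particular, if $S_0=\oO_M$, then
\begin{equation}\label{eq:cell}
S[K]_i=S_i\quad\text{for }i<j,\qquad S[K]_j=\cofib(K\to S_j).
\end{equation}

\section{Graded algebras and pushforward}\label{sec:1}

In this section, we realize truncated graded algebras as section rings. Algebraically, such an algebra is built by adjoining perfect complexes of generators, one degree at a time. To do this geometrically without creating singularities, we need to replace these complexes by vector bundles.

Throughout the section, $M$ is a smooth connected quasi-projective scheme and $m\ge1$ is a fixed integer.

\subsection{Elementary morphisms}

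\begin{definition}
A morphism $B'\to B$ is \emph{elementary} if it is projective and $B'$ is covered by opens which are equivalent over $B$ to opens in schemes of the form $B\times\AA^N\times\Spec\Lambda_c$.
\end{definition}

Elementary morphisms are stable under composition and base-change, and they include projective bundles. They are proper and quasi-smooth, so pushforward along them preserves perfect complexes.

Let $\Omega$ be the cotangent bundle of $\PP^m$ and let $\eta\colon\oO\to\Omega[1]$ be the hyperplane class. For a line bundle $N$ on a scheme $B$, define
\[
B\langle N\rangle=\Spec_{B\times\PP^m}\Sym(N\boxtimes\Omega[1]).
\]
This is a twisted form of the shifted tangent bundle of $\PP^m$. The projection $r\colon B\langle N\rangle\to B$ is elementary. On $B\langle N\rangle$, there is a tautological map $\iota\colon N\otimes\Omega[1]\to\oO$, and we set
\[
\tau=\iota\circ\eta\colon N\lr\oO.
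\]

\begin{lemma}\label{lem:tau}
The map $\tau$ is Zariski locally nullhomotopic. It induces an equivalence of algebras $\Sym(N)_{\le m}\simeq r_*\oO$.
\end{lemma}

\begin{proof}
The first claim holds because $\eta$ vanishes on affine opens. For the second, $r_*\oO$ is the graded algebra $\bigoplus_{i=0}^mN^i\otimes\Gamma(\PP^m,\Omega^i)[i]$, and $\Gamma(\PP^m,\Omega^i)[i]=k\cdot\eta^i$.
\end{proof}

\subsection{Replacing complexes by vector bundles}
Let $H=\oO(1,-1)$ on $\PP^m\times\PP^m$. Then $\Gamma(H^i)=0$ for $0<|i|\le m$. Put
\[
Q=(\PP^m\times\PP^m)\langle H^{-1}\rangle,
\]
and let $\sigma\colon\oO_Q\to H$ be the section given by $\tau$. If $G$ is a vector bundle on the third copy of $\PP^m$, the K\"unneth formula gives
\begin{equation}\label{eq:Q}
\Gamma(Q,G\otimes H^i)\simeq\Gamma(\PP^m,G\otimes\Omega^i)[i]\qquad(0\le i\le m).
\end{equation}
On a power $Q^n$, we again write $H$ and $\sigma$ for their external products. Taking $G=\oO$, we get
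\begin{equation}\label{eq:sigma}
\Gamma(Q^n,H^i)=k\cdot\sigma^i\qquad(0\le i\le m).
\end{equation}
So multiplication by $\sigma$ is invisible to cohomology in this range. Its use is that its shifts factor through vector bundles.

\begin{lemma}\label{lem:shift}
For each $d\in\ZZ$, the map $\sigma[d]$ on $Q^{|d|}$ factors as
\[
\oO[d]\xrightarrow{\ \alpha_d\ }V_d\xrightarrow{\ \beta_d\ }H[d],
\]
where $V_d$ is a vector bundle and $\Gamma(\alpha_d)$, $\Gamma(\beta_d)$ are equivalences.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. By taking external products, we reduce to $d=\pm1$. The maps $\eta$ and $\iota$, and their transposes, give factorizations
\[
\oO[-1]\to\Omega\to H[-1],\qquad \oO[1]\to\Omega^\vee\otimes H\to H[1]
\]
of the shifts of $\sigma$, up to a sign which we absorb into $\alpha_d$.

Since $\Gamma(\PP^m,\Omega(1))=0$, the Euler sequence gives $\Gamma(\PP^m,\Omega^\vee\otimes\Omega)=k$. Hence \eqref{eq:Q} shows that $\Gamma(Q,\Omega)=k[-1]$ and $\Gamma(Q,\Omega^\vee\otimes H)=k[1]$. In both factorizations, all three terms have one-dimensional cohomology, and the composite is invertible on cohomology by \eqref{eq:sigma}. The claim follows.
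\end{proof}

\begin{proposition}\label{prop:bundle}
Let $G$ be a perfect complex on $M$. For some $n$, there are a vector bundle $V$ on $M\times Q^n$ and a map $\beta\colon V\to G\boxtimes H$ whose pushforward to $M$ is an equivalence. The rank of $V$ can be taken arbitrarily large.
\end{proposition}

\begin{proof}
Represent $G$ by a bounded complex of vector bundles. We use induction on the number of terms, the case $G=0$ being trivial. The lowest term gives an exact triangle
\[
E[d]\lr G\lr G''\xrightarrow{\ \partial\ }E[d+1],
\]
where $E$ is a vector bundle and $G''$ is shorter. By induction, we have $\beta''\colon V''\to G''\otimes H''$ on $M\times Q''$, where $Q''$ is a power of $Q$. Let $Q'=Q^{|d|}$, with line bundle $H'$ and section $\sigma'$. On $M\times Q'\times Q''$, the square
\[
\begin{array}{ccc}
V''&\xrightarrow{\ \alpha_d\circ\partial\circ\beta''\ }&E\otimes V_d\otimes H''[1]\\[2pt]
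{\scriptstyle\sigma'\beta''}\big\downarrow&&\big\downarrow{\scriptstyle\beta_d}\\[2pt]
G''\otimes H'\otimes H''&\xrightarrow{\qquad\partial\qquad}&E\otimes H'\otimes H''[d+1]
\end{array}
\]
commutes, because $\beta_d\alpha_d=\sigma'[d]$. Passing to horizontal fibers gives a map $\beta\colon V\to G\otimes H'\otimes H''$. Here $V$ is an extension of $V''$ by $E\otimes V_d\otimes H''$, so it is a vector bundle. Both vertical maps push forward to equivalences on $M$, by Lemma~\ref{lem:shift}, \eqref{eq:sigma} and the K\"unneth formula. Hence so does $\beta$.

To increase the rank, multiply by a further copy of $Q$, replace $\beta$ by $\sigma\beta$, and add to $V$ copies of $\oO(-1)$ from the third $\PP^m$ of the new factor. These push forward to zero by \eqref{eq:Q}.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{thm:graded}
Let $R=R_{\le m}$ be a perfect graded algebra on $M$ with $R_0=\oO_M$. Then there are an elementary morphism $p\colon P\to M$, a line bundle $L$ on $P$, and an equivalence of graded algebras
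\[
\Big(\bigoplus_{i\ge0}p_*L^i\Big)_{\le m}\simeq R.
\]
\end{theorem}

\begin{proof}
Given $(P,L)$, write $S_i=p_*L^i$ for $i\in\ZZ$, and $S=\bigoplus_{i\ge0}S_i$. For $j=1,\dots,m+1$, we construct an elementary $p\colon P\to M$, a line bundle $L$, and a map of graded algebras $\varphi\colon S\to R$, such that
\begin{itemize}
\item[(a)] $S_i=0$ for $-m^2\le i<0$;
\item[(b)] $\varphi$ is invertible in degrees $<j$.
\end{itemize}
The case $j=m+1$ is the theorem. For $j=1$, take $P=M\times\PP^{m^2}\times\PP^{m^2}$ and $L=\oO(1,-1)$, and let $\varphi$ be the composite $S\to S_0=\oO_M\to R$. Now suppose that $(P,L,\varphi)$ has been constructed for some $j\le m$.

\smallskip\noindent\emph{Step 1: the new scheme.}
Let $K=\fib(S_j\to R_j)$, a perfect complex on $M$. By adjunction, we get a map $K\otimes L^{-j}\to\oO_P$. Let $C$ be its cofiber.

Apply Proposition~\ref{prop:bundle} to $K[1]$ and multiply by $\sigma^{j-1}$. This gives a vector bundle $V$ of rank at least $m^2$ on some $M\times Q^n$ and a map
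\[
\beta\colon V\lr K[1]\otimes H^j,
\]
whose pushforward to $M$ is an equivalence by \eqref{eq:sigma}. On $P_1=P\times Q^n$, put $L_1=L\otimes H$ and
\[
E=\cofib\big(V[-1]\otimes L_1^{-j}\xrightarrow{\ \beta\ }K\otimes L^{-j}\lr\oO\big).
\]
Then $E$ is an extension of $V\otimes L_1^{-j}$ by $\oO$, so it is a vector bundle of rank greater than $m^2$. It comes with a map $E\to C$ under $\oO$. Define
\[
P'=\PP(E),\qquad L'=L_1\otimes\oO_{\PP(E)}(1).
\]
The morphism $P'\to M$ is elementary. Condition (a) holds for $(P',L')$, since $\oO_{\PP(E)}(-i)$ pushes forward to zero on $P_1$ for $0<i\le m^2$.

\smallskip\noindent\emph{Step 2: comparison maps.}
Let $p_1\colon P_1\to M$ be the projection. The section ring of $L'$ is $S'=p_{1*}\Sym(E\otimes L_1)$. We have maps of graded algebras
\[
S'\xrightarrow{\ \psi_1\ }p_{1*}\Sym(C\otimes L_1)\xleftarrow{\ \psi_2\ }p_*\Sym(C\otimes L)\xleftarrow{\ \psi_3\ }S[K]\xrightarrow{\ \psi_4\ }R.
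\]
The map $\psi_1$ is induced by $E\to C$, and $\psi_2$ by $\sigma\colon L\to L_1$. The map $\psi_4$ extends $\varphi$, using the nullhomotopy of $K\to R_j$. To define $\psi_3$, note that $\oO\to C$ makes its target an $S$-algebra. The resulting map from $K$ to the component of degree $j$ is the composite
\[
K\to p_*L^j\to p_*(C\otimes L^j)\to p_*(\Sym^jC\otimes L^j),
\]
and the definition of $C$ provides a nullhomotopy of $K\to p_*(C\otimes L^j)$.

\smallskip\noindent\emph{Step 3: $\psi_2$ and $\psi_3$ are invertible in degrees $\le m$.}
For $\psi_2$, this is \eqref{eq:sigma}.

For $\psi_3$, give $C$ the increasing filtration with $\oO$ in step $0$ and all of $C$ in step $1$. The nullhomotopy above lies in step $1$, so $\psi_3$ is a map of filtered algebras. In degree $i$, the associated graded of its target is
\begin{equation}\label{eq:gr}
\bigoplus_{0\le l\le i}S_{i-jl}\otimes\Sym^l(K[1]).
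\end{equation}
The associated graded of $\psi_3$ is an algebra map out of $S\otimes\Sym(K[1])$, and it is the evident inclusion on $S$ and on $K[1]$. So it is the inclusion of the summands of \eqref{eq:gr} with $jl\le i$. If $i\le m$, the other summands have $-m^2\le i-jl<0$, and they vanish by (a).

\smallskip\noindent\emph{Step 4: $\psi_1$ and $\psi_4$ are invertible in degrees $\le j$.}
For $\psi_4$, this is \eqref{eq:cell} together with (b).

For $\psi_1$, filter $E$ in the same way as $C$. Writing $\mathrm{pr}\colon M\times Q^n\to M$ for the projection, the graded pieces of $S'_i$ are
\[
S_{i-jl}\otimes\mathrm{pr}_*(\Sym^lV\otimes H^{i-jl}),\qquad0\le l\le i.
\]
Those of the target of $\psi_1$ have the same tensor factor $S_{i-jl}$. So for $i\le j$, condition (a) leaves only the pieces with $l=0$ and the piece with $(i,l)=(j,1)$. On the former, $\psi_1$ is the identity. On the latter, it is the equivalence $\mathrm{pr}_*\beta$.

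\smallskip
By Step 3, we may invert $\psi_2$ and $\psi_3$ after applying $(-)_{\le m}$. This gives $\varphi'\colon S'\to R$, which is invertible in degrees $\le j$ by Step 4. The induction is complete.
\end{proof}

\section{Normal crossings resolutions}\label{sec:2}

In this section, we prove the main theorem. Theorem~\ref{thm:graded} resolves certain thickenings of a divisor, whose layers are perfect complexes on that divisor. The layers of a general thickening are only coherent. We bridge the gap by passing to a deformation space, which is a smooth stack.

\subsection{Special thickenings of a divisor}
Let $F$ be an effective Cartier divisor on a smooth stack $M$, with ideal $t\colon I\to\oO_M$. For an algebra $\cC$ on $M$ and $m\ge1$, define
\[
\bB_m(\cC,F)=(\cC\otimes\oO_{(m+1)F})\times_{\cC\otimes\oO_F}\oO_F.
\]
We can recover this algebra from the graded algebra
\begin{equation}\label{eq:R}
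R=\big(\cC\otimes k[v]/(v^{m+1})\big)\times_{\cC}\oO_M=\oO_M\oplus\cC v\oplus\dots\oplus\cC v^m.
\end{equation}
Indeed, twisting the component of degree $i$ by $I^i$ gives the $\Sym(I)$-algebra
\[
\dD=\bigoplus_{i=0}^mR_i\otimes I^i=\big(\cC\otimes\Sym(I)_{\le m}\big)\times_{\cC}\oO_M.
\]
Base-change along the map $\Sym(I)\to\oO_M$ defined by $t$ commutes with fiber products, and it sends $\Sym(I)_{\le i}$ to $\oO_{(i+1)F}$. Hence there is an equivalence of algebras
\begin{equation}\label{eq:D}
\dD\otimes_{\Sym(I),\,t}\oO_M\simeq\bB_m(\cC,F).
\end{equation}

\begin{proposition}\label{prop:special}
Let $F$ be a reduced simple normal crossings divisor on a smooth connected quasi-projective scheme $M$, and let $\cC$ be a perfect algebra on $M$. Then there is a projective morphism $\pi\colon X\to M$ such that $X$ has normal crossings, $X_\cl$ is smooth over $F$, and $\pi_*\oO_X\simeq\bB_m(\cC,F)$ as algebras.
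\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:graded} to the algebra \eqref{eq:R} to get $(P,L)$. Put $W=P\langle L\otimes I\rangle$, which is elementary over $M$. By Lemma~\ref{lem:tau}, the pushforward of $\oO_W$ to $M$ is $\dD$. The map $\Sym(I)\to\dD$ therefore defines a morphism $W\to\VV=\Spec_M\Sym(I)$. Let
\[
X=W\times_{\VV,\,t}M.
\]
Then $X$ is projective over $M$, and $\pi_*\oO_X\simeq\bB_m(\cC,F)$ by base-change and \eqref{eq:D}.

The map $I\to\dD$ lands in degree $1$. Hence the corresponding map $I\to\oO_W$ factors through $\tau\colon L\otimes I\to\oO_W$, and it is locally nullhomotopic by Lemma~\ref{lem:tau}. In other words, $W\to\VV$ locally factors through the zero section. So $X$ is locally equivalent to $W\times_MF$, and $X_\cl=W_\cl\times_MF$. As $W$ is elementary over $M$, the remaining claims follow.
\end{proof}

\subsection{Extension to the deformation space}\label{subsec:def}
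Let $M$ be a smooth connected quasi-projective scheme. Let $D=D_1\cup\dots\cup D_n$ be either a reduced simple normal crossings divisor with components $D_i$, or a smooth closed subscheme, in which case $n=1$. Write $J_i$ and $J$ for the ideals of $D_i$ and $D$. Consider the extended Rees algebra and its stack quotient
\[
\rR=\bigoplus_{w\in\ZZ^n}\ \prod_iJ_i^{\max(w_i,0)},\qquad\mM=[\Spec_M\rR/\GG_m^n].
\]
Let $t_i$ be the element $1$ in degree $-e_i$, where $e_i$ is the $i$-th basis vector.

The stack $\mM$ is smooth. For smooth $D$, it is the quotient of the deformation to the normal cone. For a divisor, $\rR$ is locally $\oO_M[t_i,u_i]/(t_iu_i-x_i)$, where $x_i$ is an equation of $D_i$, and the $x_i$ vanishing at a given point are part of a coordinate system. The projection $q\colon\mM\to M$ is a good moduli space, and $q_*$ takes the component of degree $0$.

Let $\Delta_i=\{t_i=0\}$ and $\Delta=\sum_i\Delta_i$. This is a simple normal crossings divisor, which is smooth if $D$ is. Its complement is a copy of $M$. For $\gG\in\QCoh(\mM)$ and $j\in\ZZ$, put
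\[
\gG_j=q_*\big(\gG(-j\Delta)\big).
\]
This is the component of $\gG$ of degree $(j,\dots,j)$. Multiplication by $t=t_1\cdots t_n$ gives maps $\gG_{j+1}\to\gG_j$, whose colimit as $j\to-\infty$ is the restriction $\gG|_M$. For example, $\rR_j=J^{\max(j,0)}$.

\begin{proposition}\label{prop:extend}
Let $Y\to M$ be a closed immersion, with $Y$ bounded and $Y_\red=D$. Then there are a connective perfect algebra $\cC$ on $\mM$, an integer $m\ge1$, and an equivalence of algebras $q_*\bB_m(\cC,\Delta)\simeq\oO_Y$.
\end{proposition}

\begin{proof}
Write $A=\oO_Y$. We construct a connective algebra $\cC$ with bounded coherent homotopy, such that $\rR_1$ acts nilpotently on $\pi_0\cC$ and
\begin{itemize}
\item[(i)] $\cC|_M\simeq A$, and $\cC_0\to\cC|_M$ is an equivalence;
\item[(ii)] $\rR_0/\rR_1\to\cofib(\cC_1\to\cC_0)$ is an equivalence;
\item[(iii)] $\cC_j=0$ for $j\gg0$.
\end{itemize}
This suffices. Indeed, $\cC$ is perfect because $\mM$ is smooth. Condition (ii) says that $q_*\oO_\Delta\simeq q_*(\cC\otimes\oO_\Delta)$, so that $q_*\bB_m(\cC,\Delta)\simeq q_*(\cC\otimes\oO_{(m+1)\Delta})$. For large $m$, the latter is $q_*\cC\simeq A$, by (iii) and (i).

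If $A=\oO_D$, let $\cC$ be the quotient of $\rR$ by the ideal generated by $\rR_1$. Then $\cC_j=\oO_D$ for $j\le0$ and $\cC_j=0$ for $j>0$, as required.

In general, $A$ is obtained from $\oO_D$ by finitely many square-zero extensions, coming from the powers of the nilradical of $\pi_0A$ and from the Postnikov tower \cite[\S7.4.1]{Lur}. So suppose that $\cC$ has been constructed for $A$, and let $A'\to A$ be the square-zero extension classified by
\[
\delta\colon\BL_{A/\oO_M}\lr N[d+1],
\]
where $d\ge0$ and $N$ is a discrete coherent $\pi_0A$-module. Extend $N$ to a discrete coherent $\pi_0\cC$-module $\nN$.

The sum $\bigoplus_j\nN_j$ is the module of invariants of $\nN$ under a subtorus of $\GG_m^n$. It is therefore finitely generated over the ring of invariants $\bigoplus_j\rR_j$. This ring is generated over $\oO_M[t]$ by $\rR_1$, which acts nilpotently. Hence $\bigoplus_j\nN_j$ is finitely generated over $\oO_M[t]$. It follows that $\nN_j=0$ for $j\gg0$, and that $\nN_j\to N$ is invertible for $j\ll0$. Thus, for all large $c$, the module $\nN'=\nN(c\Delta)$ satisfies
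\begin{equation}\label{eq:N}
\nN'_1\simeq\nN'_0\simeq N,\qquad\nN'_j=0\quad\text{for }j\gg0.
\end{equation}

By adjunction for the open immersion $M\to\mM$, the map $\delta$ corresponds to a map
\[
\BL_{\cC/\oO_\mM}\lr\colim_c\nN(c\Delta)[d+1].
\]
The source is an almost perfect $\cC$-module, so this map factors through $\nN(c\Delta)[d+1]$ for all large $c$. Choose such a $c$ for which \eqref{eq:N} holds. We obtain a square-zero extension $\cC'\to\cC$ with fiber $\nN'[d]$, which restricts to $A'\to A$ on $M$. By \eqref{eq:N}, it satisfies (i)--(iii).
\end{proof}

\subsection{Approximation by schemes}
We now replace the stack $\mM$ by a smooth scheme.

\begin{lemma}\label{lem:approx}
Suppose that $D$ is a divisor, and let $\gG$ be a perfect complex on $\mM$. Then there is a smooth morphism $g\colon M'\to\mM$, where $M'$ is a connected scheme projective over $M$, such that $q_*\gG\to(qg)_*g^*\gG$ is an equivalence.
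\end{lemma}

\begin{proof}
As $\mM$ is affine over $M\times B\GG_m^n$, its perfect complexes are compact, and $\QCoh(\mM)$ is generated by the objects $q^*G\otimes\oO(\sum w_i\Delta_i)$ with $G$ perfect. So, for some $b\ge1$, the complex $\gG$ lies in the thick subcategory generated by those with all $|w_i|\le b$. By the projection formula, it suffices to treat the line bundles $\oO(\sum w_i\Delta_i)$ in this range.

We have $\mM=\mM_1\times_M\dots\times_M\mM_n$, where $\mM_i$ classifies factorizations of $\oO(-D_i)\to\oO$ through a line bundle. The universal such line bundle is $\oO(-\Delta_i)$. Let $M_i$ be the blow-up of $M\times\PP^{2b+1}$ along $D_i\times\PP^b$, where $\PP^b$ is a linear subspace, and let $E_i$ be the exceptional divisor. The factorization $\oO(-D_i)\to\oO(-E_i)\to\oO$ defines a morphism $M_i\to\mM_i$.

This morphism is smooth. Indeed, if $z$ denotes local equations of $\PP^b$, then $M_i$ is locally an open in the quotient by $\GG_m$ of $\{x_i=t_iu_i,\ z=t_iz'\}$, and the morphism forgets $z'$ and the coordinates along $\PP^b$.

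Next, we compare pushforwards to $M$, for $0\le w\le b$. The center of the blow-up has codimension $b+2$, so $\oO(wE_i)$ pushes forward to $\oO_M$, as does $\oO(w\Delta_i)$. The bundle $\oO(-wE_i)$ pushes forward to $\mathfrak a^w$ on $M\times\PP^{2b+1}$, where $\mathfrak a$ is the ideal of the center. For $l\le b$, the sheaf
\[
\mathfrak a^l/\mathfrak a^{l+1}=\Sym^l_{D_i\times\PP^b}\big(\oO(-D_i)\oplus\oO(-1)^{\oplus(b+1)}\big)
\]
pushes forward to $J_i^l/J_i^{l+1}$ on $M$. By induction on $w$, the natural map from $J_i^w=q_*\oO(-w\Delta_i)$ to the pushforward of $\oO(-wE_i)$ is an equivalence.

By the K\"unneth formula, $M'=M_1\times_M\dots\times_MM_n$ has the required property. It is connected because it is acyclic over $M$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $Y$ be a bounded quasi-projective scheme. Then there is an acyclic projective morphism $\pi\colon X\to Y$ such that $X$ has normal crossings. If $Y_\red$ is smooth, then $X_\cl$ can be taken to be smooth.
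\end{theorem}

\begin{proof}
Embed $Y$ as a nowhere dense closed subscheme of a smooth connected quasi-projective scheme $M_0$. By \cite{Hir}, there is a composite $\rho\colon M\to M_0$ of blow-ups in smooth centers over $Y$, such that the reduced preimage $D$ of $Y$ is a simple normal crossings divisor. If $Y_\red$ is smooth, we simply blow it up, and then $D$ is smooth.

The morphism $\rho$ is acyclic, and hence so is its base-change $Y'=Y\times_{M_0}M\to Y$. Moreover, $\oO_Y$ is perfect on $M_0$, so $Y'$ is bounded. We may thus replace $Y$ by $Y'$ and assume that $Y_\red=D$.

Take $\cC$ and $m$ as in Proposition~\ref{prop:extend}. Apply Lemma~\ref{lem:approx} to the perfect complex $\bB_m(\cC,\Delta)\oplus\oO_\Delta$. Since $g$ is smooth, $M'$ is smooth and $F=g^{-1}(\Delta)$ is a reduced simple normal crossings divisor, which is smooth if $D$ is. Proposition~\ref{prop:special} gives a projective morphism $X\to M'$, where $X$ has normal crossings, along which $\oO_X$ pushes forward to
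\[
\bB_m(g^*\cC,F)=g^*\bB_m(\cC,\Delta).
\]
Pushing forward further along $qg$, we find that the composite $f\colon X\to M$ satisfies
\[
f_*\oO_X\simeq q_*\bB_m(\cC,\Delta)\simeq\oO_Y
\]
as algebras on $M$. Since $Y=\Spec_M\oO_Y$, this equivalence lifts $f$ to a projective morphism $\pi\colon X\to Y$. Pushforward along $Y\to M$ is conservative, so $\pi$ is acyclic. Finally, $X_\cl$ is smooth over $F$, which proves the last claim.
\end{proof}

\section{Applications and examples}\label{sec:3}

We first record some consequences of the main theorem and its limits. We then ask which schemes are themselves good moduli spaces of finitely presented or quasi-smooth stacks.

\subsection{Resolutions of algebras and of good moduli spaces}

\begin{corollary}
Every finitely generated $k$-algebra $A$ is equivalent to $\Gamma(X,\oO_X)$ for a scheme $X$ with normal crossings which is projective over $A$. If $A$ is finite-dimensional, then $X_\cl$ can be taken to be smooth and projective over $k$.\qed
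\end{corollary}

\begin{corollary}\label{cor:gms}
Let $\fX$ be a stack with bounded coherent structure sheaf, for instance a quasi-smooth stack. Let $q\colon\fX\to Y$ be a good moduli space with $Y$ quasi-projective. Then there is a projective morphism $\pi\colon X\to Y$, where $X$ has normal crossings, such that $\pi_*\oO_X\simeq q_*\oO_\fX$. In particular, $\pi^*$ is fully faithful and
\[
\Gamma(\fX,q^*G)\simeq\Gamma(X,\pi^*G)\qquad\text{for all }G\in\QCoh(Y).
\]
\end{corollary}

\begin{proof}
The functor $q_*$ is $t$-exact and preserves coherence \cite[Theorem~4.16]{Alp}, so $Y$ is bounded. Apply Theorem~\ref{thm:main} and the projection formula.
\end{proof}

Quasi-projectivity is automatic if $\fX$ is a closed substack of a GIT quotient stack $[(\PP^N)^{ss}/G]$, because $Y$ is then closed in $\PP^N\git G$ by \cite[\S2.6]{AHPS}.

\begin{remark}
Let $Y$ be a complex variety. In our construction, $X_\cl\to F$ is a tower of projective bundles, and $F\to D$ is acyclic because $q_*\oO_\Delta=\oO_D$. So $\oO_{X_\cl}$ pushes forward to $\rho_*\oO_D$, which is the Du Bois complex $\underline\Omega^0_Y$ by \cite{Sch}. Thus the higher homotopy of $\oO_X$ accounts exactly for the failure of $Y$ to be Du Bois.
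\end{remark}

\begin{example}\label{ex:sharp}
An acyclic projective morphism is surjective, and its source is connected if its target is. For $Y=\{xy=0\}$, it follows that $X_\cl$ cannot be smooth.

Next, let $Y$ be a complex variety, and suppose that $\pi$ is invertible over a dense open. The number $c$ of exterior generators is locally constant on $X$, so it is zero. Hence $X$ is classical, and $Y$ is Du Bois by \cite{Kov99}. So $\pi$ cannot be birational when $Y$ is, say, a cuspidal curve.
\end{example}

\subsection{Good moduli spaces of finitely presented stacks}

\begin{theorem}\label{thm:fp}
Let $Y$ be a bounded quasi-projective scheme with $Y_\red$ smooth. Then $Y$ is the good moduli space of a homotopically finitely presented stack whose stabilizers are subgroups of $\GG_m^2$.
\end{theorem}

\begin{proof}
Embed $Y$ in a smooth connected quasi-projective scheme $M$. Apply Proposition~\ref{prop:extend} with $D=Y_\red$, and form the graded algebra $R$ of \eqref{eq:R} on $\mM$. Starting from $T^{(1)}=\oO_\mM$, define graded algebras over $R$ by
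\[
T^{(j+1)}=T^{(j)}[K_j],\qquad K_j=\fib(T^{(j)}_j\to R_j).
\]
Inductively, each $K_j[1]$ is connective and perfect. So $T=T^{(m+1)}$ is connective and homotopically finitely presented. By \eqref{eq:cell}, we have $T_{\le m}\simeq R$.

Let $I=\oO(-\Delta)$. Give $T_i$ weight $i$ and $I$ weight $-1$, and put
\[
\mathcal W=\big[\Spec_\mM\big(T\otimes\Sym(I)_{\le m}\big)/\GG_m\big].
\]
Its structure sheaf pushes forward to $\dD$ on $\mM$. As in Proposition~\ref{prop:special}, define $\fX=\mathcal W\times_{\VV,\,t}\mM$, where $\VV=\Spec_\mM\Sym(I)$. This stack is homotopically finitely presented. By \eqref{eq:D}, its structure sheaf pushes forward to $q_*\bB_m(\cC,\Delta)\simeq\oO_Y$ on $M$.

Finally, $\fX$ is affine over $M\times B\GG_m^2$, which has good moduli space $M$. For a stack which is affine over a stack with good moduli space $M$, the relative spectrum over $M$ of the pushed-forward structure sheaf is a good moduli space \cite[\S2.5]{AHPS}. Hence $\fX\to Y$ is a good moduli space.
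\end{proof}

\subsection{Good moduli spaces of quasi-smooth stacks}
In this subsection, $k=\CC$. Call a finite classical scheme \emph{attainable} if each of its connected components is of the form $Y_\cl$, where $Y$ is the good moduli space of a quasi-smooth stack and $\pi_1\oO_Y=0$.

\begin{proposition}\label{prop:unirational}
The attainable points of the Hilbert scheme $\Hilb_\ell(\AA^N)$ lie in a countable union of irreducible unirational closed subvarieties.
\end{proposition}

\begin{proof}
\emph{Step 1: countably many families.}
Let $G$ be a reductive group, not necessarily connected, with finite-dimensional representations $V$ and $W$. Let $\Sigma$ be the vector space of equivariant polynomial maps $V\to W$ of degree at most $e$. We take $e$ large enough for $\Sigma$ to generate all equivariant maps over $\CC[V]^G$. Up to isomorphism, there are countably many tuples $(G,V,W,e)$. Let $\yY$ be the quotient by $G$ of the universal derived zero locus in $\Sigma\times V$. The fiber of $\yY\to\Sigma$ over $s$ is $Z(s)\git G$, where $Z(s)$ is the derived zero locus of $s$.

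We claim that each irreducible component of $\yY_\red$ is unirational. For a subgroup $G'\subseteq G$, let $V_{G'}$ be the set of points with closed orbit and stabilizer $G'$. It is open in $V^{G'}$, and finitely many such sets surject onto $V\git G$ \cite{Lun}. For $v\in V_{G'}$, every equivariant map $Gv\to W$ extends to $V$, so evaluation at $v$ maps $\Sigma$ onto $W^{G'}$. Hence
\[
\{(s,v)\in\Sigma\times V_{G'}\mid s(v)=0\}
\]
is a vector bundle over $V_{G'}$, and it is irreducible and rational if it is non-empty. Finitely many of these varieties surject onto $\yY_\red$, which proves the claim.

Consider a component which is dominant and generically finite over $\Sigma$, with function field $K_\alpha$. The local ring $A_\alpha$ of $\yY_\cl$ at its generic point is finite over $\CC(\Sigma)$. As $K_\alpha$ is separable over $\CC(\Sigma)$, it is canonically a finite $K_\alpha$-algebra. We spread $A_\alpha$ out to a finite flat algebra over a unirational variety $B_\alpha$ with function field $K_\alpha$. As all the data vary, we get countably many indices $\alpha$.

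Let $\alpha_1,\dots,\alpha_r$ be indices whose algebras have total rank $\ell$. Consider the product of these algebras over $\prod_iB_{\alpha_i}$. The $N$-tuples of algebra generators form an open subset of a vector bundle, and this open maps to $\Hilb_\ell(\AA^N)$. If it is non-empty, the closure of its image is irreducible and unirational. We show that these closures contain all attainable points.

\smallskip\noindent\emph{Step 2: a local model.}
Let $\fX\to Y$ be a good moduli space, with $\fX$ quasi-smooth and $Y_\cl$ local Artinian. Every connected \'etale neighborhood of the point of $Y$ is $Y$ itself. So the derived slice theorem \cite[\S3.1]{AHPS} gives $\fX\simeq[U/G]$, where $G$ is reductive, $U$ is affine and quasi-smooth, and the unique closed orbit is a fixed point $u$.

Choose an equivariant closed immersion of $U$ into a representation $V$, sending $u$ to $0$. Let $W^\vee$ be the fiber at $u$ of its conormal bundle. By linear reductivity, we can lift $W^\vee$ equivariantly to $\fib(\oO_V\to\oO_U)$. This gives an equivariant map $s\colon V\to W$ and a closed immersion $U\to Z(s)$ which is \'etale at $u$. Every orbit closure contains $u$, so this immersion is \'etale everywhere. Thus $Y$ is a connected component of $Z(s)\git G$. Choose $e$ as in Step 1 with $s\in\Sigma$, and let $y\in\yY$ be the point of $Y$.

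\smallskip\noindent\emph{Step 3: deformation.}
Suppose in addition that $\pi_1\oO_Y=0$. The group $\mathrm{Tor}_1^{\oO_{\Sigma,s}}(\pi_0\oO_{\yY,y},\CC)$ is a quotient of $\pi_1\oO_Y$, so it vanishes. By the local criterion, $\yY_\cl\to\Sigma$ is flat at $y$. It is also quasi-finite at $y$.

Over the henselization of $\Sigma$ at $s$, the connected component of $\yY_\cl$ through $y$ is therefore finite and flat, with special fiber $Y_\cl$. Its geometric generic fiber consists of isolated points of the geometric generic fiber of $\yY_\cl\to\Sigma$. So it is the spectrum of a product of base-changes of algebras $A_\alpha$.

Now let $Z\subseteq\AA^N$ be attainable. Apply the above to each component of $Z$, and work over the henselization of the product of the spaces $\Sigma$. We obtain a finite flat deformation of $Z$ over a local domain, whose geometric generic fiber has the form just described. By Nakayama's lemma, the embedding of $Z$ in $\AA^N$ extends to this deformation. The resulting map to $\Hilb_\ell(\AA^N)$ sends the generic point into one of the closed subvarieties of Step 1. That subvariety then contains $[Z]$.
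\end{proof}

\begin{theorem}\label{thm:nogo}
There is a local Artinian $\CC$-algebra $A$ with the following property. If $Y$ is the good moduli space of a quasi-smooth stack and $Y_\cl\cong\Spec A$, then $\pi_1\oO_Y\neq0$. In particular, $\Spec A$ is not the good moduli space of a quasi-smooth stack.
\end{theorem}

\begin{proof}
By \cite{FPS}, for some $\ell$ the scheme $\Hilb_\ell(\AA^{12})$ has an irreducible component which is not rationally connected, and hence not unirational. Each subvariety in Proposition~\ref{prop:unirational} meets this component in a proper closed subset. Since $\CC$ is uncountable, the component has a point $[Z]$ which is not attainable. One of the local rings of $Z$ has the required property.
\end{proof}

For this algebra, $\Spec A$ is the good moduli space of a finitely presented stack by Theorem~\ref{thm:fp}. It is also the target of an acyclic projective morphism from a quasi-smooth scheme by Theorem~\ref{thm:main}. Theorem~\ref{thm:nogo} shows that these two conclusions cannot be combined.

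\begin{thebibliography}{AHPS}

\bibitem[AHPS]{AHPS} E.~Ahlqvist, J.~Hekking, M.~Pernice and M.~Savvas, \emph{Good moduli spaces in derived algebraic geometry}, arXiv:2309.16574.

\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[Ann]{Ann} T.~Annala, \emph{Algebraic Spivak's theorem and applications}, arXiv:2101.04162.

\bibitem[Bou]{Bou} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).

\bibitem[ES]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Relative Beilinson monad and direct image for families of coherent sheaves}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[FPS]{FPS} G.~Farkas, R.~Pandharipande and A.~Sammartano, \emph{Irrational components of the Hilbert scheme of points}, Forum Math. Sigma \textbf{14} (2026), e138.

\bibitem[HRS]{HRS} J.~Hekking, D.~Rydh and M.~Savvas, \emph{Stabilizer reduction for derived stacks and applications to sheaf-theoretic invariants}, arXiv:2209.15039.

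\bibitem[Hir]{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964).

\bibitem[Kem]{Kem} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976).

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves, Progr. Math. \textbf{129} (1995).

\bibitem[Kov99]{Kov99} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999).

\bibitem[Kov00]{Kov00} S.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000).

\bibitem[KL]{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem[Lun]{Lun} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

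\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[SS]{SS} S.~Sam and A.~Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

\bibitem[Sch]{Sch} K.~Schwede, \emph{A simple characterization of Du Bois singularities}, Compos. Math. \textbf{143} (2007).

\bibitem[Zha]{Zha} Y.~Zhao, \emph{A generalized vanishing theorem for blow-ups of quasi-smooth stacks}, arXiv:2306.09672.

\end{thebibliography}

\end{document}
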